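\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\step}[1]{\medskip\noindent{\em #1.}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{EXACT ROOT LAWS, MIXING AND LONG--RANGE CORRELATIONS IN SYMBOLIC SEQUENCES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which block entropy curves belong to stationary sequences over a finite alphabet, and what such a curve implies for the correlation of distant letters. First, every concave curve with positive limiting slope is realised by a mixing source, exactly and at all block lengths. Then the same is proved for a wide class of curves with limiting slope zero, including the pure root law. This supplies a mixing source with vanishing entropy rate and Hilberg's law, as asked for by D\k{e}bowski. Finally we fix a root law with positive entropy rate and show that the correlation functions of all letters may still decay exponentially or with any prescribed power. The root law thus neither implies anomalous diffusion nor determines its exponent.
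\end{abstract}

\section{Introduction}

The aim of this work is to put two observations of Ebeling, Neiman and P\"oschel~\cite{enp} on an exact basis. These authors fitted the block entropies of ``Moby Dick'' by
\begin{equation}\label{root}
H_n=c_0+c_1n^{\beta}+c_2n ,
\end{equation}
with Hilberg's exponent $\beta=1/2$~\cite{hilberg}, once with $c_2=0$ and once with $c_2>0$. They also found $1/f$--like spectra and anomalous diffusion, and inferred from shuffled texts that different correlation measures respond to different scales. Power laws for the entropy have since been measured with language models~\cite{scheibner,lufkin}. The exponents of the entropy and of the pair correlations are the two inputs of a recent theory of neural scaling~\cite{cagnetta}.

The discrete models known to us obey such laws only asymptotically. D\k{e}bowski's Santa Fe processes have positive entropy rate, and come in mixing versions on an infinite alphabet and ergodic versions on a finite one~\cite{santafe}. His zero--rate examples are not known to be ergodic~\cite{rha}, or have an infinite alphabet and are not mixing~\cite{multi}. The last paper leaves open the construction of an elementary mixing source with zero rate and Hilberg's law. Intermediate growth is also studied in ergodic theory, at the level of exponents or orders of growth~\cite{dhp,vvz}. An exact inverse theorem exists for Gaussian sequences, whose partial autocorrelations can be chosen freely~\cite{ramsey}. Entropic memory and pair correlations have been compared for renewal processes~\cite{marzen}, and their exponents can be varied separately in synthetic hierarchical data (see~\cite{cagnetta}).

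Here the whole curve $H_1,H_2,\dots$ is prescribed, with no error term, for mixing sources on a finite alphabet. For positive entropy rate we obtain all possible curves. In particular (\ref{root}) holds for every $n\ge1$ in some mixing source whenever $0<\beta<1$, $c_1>0$ and $c_0,c_2\ge0$. For $c_2>0$ we prescribe the decay of the correlations as well. The constructions borrow the greedy choice of fix--free codes~\cite{abk}, Ornstein's random spacers~\cite{ornstein}, pointers of Lempel--Ziv type~\cite{lz}, and renewal sequences with given covariance~\cite{kaluza,zamparo}.

\section{Sources with a Prescribed Entropy Curve}

A {\em source} is a stationary sequence $(X_t)$ over an alphabet of $\lambda<\infty$ letters. Brackets $\av{\cdot}$ denote expectations. The source is {\em mixing} if $\av{u_0v_l}\to\av{u_0}\av{v_0}$ as $l\to\infty$ for all functions $u,v$ of finitely many letters, where $v_l$ is $v$ shifted by $l$. This is strong mixing in the sense of ergodic theory. Let $H_n$ be the entropy of $X_1\dots X_n$, with $H_0=0$ and natural logarithms, and put
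\begin{equation}
h_n=H_{n+1}-H_n,\qquad g_n=h_{n-1}-h_n=I(X_0;X_n\mid X_1\dots X_{n-1}).
\end{equation}
With the entropy rate $h=\lim h_n$, summation gives
\begin{equation}\label{curve}
H_n=nh+\sum_{j\ge1}\min(n,j)\,g_j,\qquad h\ge0,\quad g_j\ge0,\quad \sum_j g_j<\infty .
\end{equation}
Any sequence of this form will be called a {\em curve}, and the $g_j$ its {\em gains}. The curves are precisely the nondecreasing concave sequences with $H_0=0$. For (\ref{root}) all gains are positive, $h=c_2$, and $g_n\sim c_1\beta(1-\beta)n^{\beta-2}$.

Finitely many independent sources may be written as parallel {\em tracks} of one source over the product alphabet. Their curves then add, and mixing is preserved. We write $\omega(x)=-x\log x$ and $b(x)=\omega(x)+\omega(1-x)$.

\begin{theorem}\label{pos}
Every curve with $h>0$ is the entropy curve of a mixing source. The source can be chosen so that the law of $(X_0,X_l)$ tends to the product law exponentially fast in $l$.
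\end{theorem}

\step{Proof}
We use one track for all large lags, one for each small lag, and one to adjust the rate.

Choose $0<p\le1/2$ with $3b(p)\le h/3$. Let $S_t,U_t$ be independent bits, each equal to 1 with probability $p$, and put $\xi_t=U_t-p$. The function
\[
J(\theta)=b(p)-\av{b(p+\theta\xi_0\xi_1)},\qquad 0\le\theta\le p,
\]
is continuous, $J(0)=0$, and $J_*=J(p)>0$ by strict concavity. Take $N\ge1$ with
\[
\sum_{n>N}\big(g_n/J_*+(1-p)^{n+1}\big)\le1/3 .
\]

For $n=N+1,N+2,\dots$ we select binary code words of length $n+1$, none having an earlier code word as prefix or suffix. We require their total probability $s_n$ under $S$ to lie between $g_n/J_*$ and $g_n/J_*+(1-p)^{n+1}$. This is achieved by adding words one at a time. Indeed, the permitted words have total probability at least $1-2\sum_{j<n}s_j\ge1/3$, and each has probability at most $(1-p)^{n+1}$. Then we choose $\theta_n$ with $s_nJ(\theta_n)=g_n$.

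Call $[i,j]$ a {\em link} if $S_i\dots S_j$ is a code word. Different links have different left ends and different right ends. Given $S$ and $U$, draw independent bits $V_j$ with
\[
P(V_j=1\mid S,U)=\begin{cases}p+\theta_{j-i}\,\xi_i\xi_{i+1}&\text{if $[i,j]$ is a link,}\\ p&\text{if no link ends at $j$.}\end{cases}
\]
The track $(S,U,V)$ is a shift--equivariant function of an independent sequence, so it is mixing.

Expand the product $P(V_1\dots V_n\mid S,U)$ in the variables $\xi$. If a term involves a link with left end $\le0$, its leftmost $\xi_i$ has $i\le0$ and occurs exactly once. That term vanishes on averaging over the $U_t$ with $t\le0$. Hence, given $S$ and $U$ on $[1,n]$, the bits $V_1,\dots,V_n$ are independent and feel only the links inside $[1,n]$. The block entropy of the track is therefore
\[
3n\,b(p)-\sum_{N<j<n}(n-j)\,s_jJ(\theta_j).
\]
Its gains are $g_n$ for $n>N$ and zero otherwise, and its rate is at most $h/3$.

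The letters of this track at sites $0$ and $l>0$ are independent. To see this, average $P(V_0,V_l\mid S,U)$ over the $U_t$ with $t\ne0,l$. A term involving a link ending at $0$ vanishes as before. The remaining nonconstant term is a multiple of $\xi_i\xi_{i+1}$ with $i+1<l$, and at least one of these two factors is averaged.

For each $j\le N$ take a finite distribution of entropy $g_j+h/(3N)$. Consider the stationary Markov chain which redraws its state from this distribution with probability $x$ and otherwise keeps it. The mutual information of neighbours passes continuously from $g_j+h/(3N)$ at $x=0$ to $0$ at $x=1$, so it equals $g_j$ for some $x>0$. Place independent copies of this chain on the $j$ residue classes modulo $j$. The resulting track has the single gain $g_j$ at lag $j$, has rate $h/(3N)$, and mixes exponentially.

The rates used so far add up to at most $2h/3$. A track of independent letters supplies the remainder. \hfill$\Box$

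\medskip
At $h=0$ no such supply of independent letters is available. We shall need a bound on the gain caused by the two ends of a random interval.

\begin{lemma}\label{ends}
Consider a stationary family of intervals, any two sharing at most an end point, with density $d$ per site. Let $R$ be the span (last site minus first site) of a typical interval. Let $A$ be the event that $[0,n]$ lies in one interval, and let $\chi_0,\chi_n$ indicate that $0$ is its first and $n$ its last site. If $P(R=j)\le\kappa$ for all $j\ge n$ and $2d\kappa\le1/e$, then
\[
P(A)\,I(\chi_0;\chi_n\mid A)\le4\,\omega(2d\kappa).
\]
\end{lemma}

\step{Proof}
Put $s=P(R\ge n)$, which we may assume positive. Then
\[
P(A)=d\sum_{j\ge0}P(R\ge n+j)\ge d\sum_{j\ge0}(s-j\kappa)_+\ge\frac{ds^2}{2\kappa}.
\]
The covariance $z$ of $\chi_0,\chi_n$ given $A$ satisfies $P(A)z=dP(R=n)-d^2s^2/P(A)$. Both terms lie in $[0,2d\kappa]$, so $P(A)|z|\le2d\kappa$. Each of the four joint probabilities differs by $|z|\le1/4$ from the product of its marginals. Since $|\omega(x)-\omega(y)|\le\omega(|x-y|)$ for $|x-y|\le1/2$, the mutual information is at most $4\omega(|z|)$. Finally $P(A)\omega(|z|)\le\omega(P(A)|z|)$, and $\omega$ increases on $[0,1/e]$. \hfill$\Box$

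\begin{theorem}\label{zero}
Let a curve with $h=0$ satisfy, for some $0<\varepsilon<1$ and $C<\infty$,
\begin{equation}\label{cond}
g_n\ge n^{-2+\varepsilon}/C,\qquad h_n\le Cn^{-\varepsilon}\qquad(n\ge1).
\end{equation}
Then it is the entropy curve of a mixing source.
\end{theorem}

The gains need not be monotone. The law (\ref{root}) with $c_2=0$ is covered by $\varepsilon=\min(\beta,1-\beta)$.

For the proof we build a hierarchical text in which a fraction $w_n$ of the sites carries data of period $n$ over $q$ symbols. Its gain at lag $n$ is $w_n\log q$ plus a small error, and a fixed point argument removes the error.

\step{Parameters}
Fix $q$ so large that $\log q\ge4\sum g_j$ and that
\begin{equation}\label{q}
H(K)\le g_1/2\quad\text{whenever}\quad P(K=j)\le4g_j/\log q\ \text{ for all }j\ge1,
\end{equation}
for random integers $K\ge0$. This is possible because
\[
H(K)\le b(P(K\ne0))+\sum_{j\ge1}P(K=j)\log\big(j(j+1)\big)
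\]
by the Gibbs inequality, and $\sum g_j\log j<\infty$ by (\ref{cond}). The weights range over the box
\[
\mathcal W=\{w:\ 0\le w_n\le2g_n/\log q\ \text{ for all }n\ge1\}.
\]
Put $\delta=\varepsilon/30$ and $\eta=\delta\varepsilon/4$. For a large integer $T$ set $\ell_{-1}=\ell_0=t_0=T$, $m_{-1}=0$, $m_0=\lceil T^{\delta/2}\rceil$, and for $k\ge1$
\begin{equation}
m_k=2\lceil\ell_{k-1}^{\,\delta}\rceil,\qquad t_k=\lceil\ell_{k-1}^{\,1-\eta}\rceil,\qquad \ell_k=m_k\ell_{k-1}+(m_k-1)t_k .
\end{equation}
The constants in $\lesssim$ and $\asymp$ may depend on the curve and on $q$, but not on $T,k,n,w$. For large $T$ and $k\ge1$ we have $\ell_k\asymp\ell_{k-1}^{1+\delta}$, $m_k\ge8m_{k-1}$ and $m_{k-1}\ge\ell_{k-1}^{\delta/2}$. Sums of a fixed negative power of the $\ell_k$ are comparable to their first term.

\step{The text}
A {\em paragraph} of level $k$ has a length uniform on $\{t_k,\dots,2t_k-1\}$. Independently of this it has a {\em period} $K$, which is $0$ or lies in $(m_{k-1},m_k]$. The law of $K$ is given below. Each letter has three components.
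\begin{itemize}
\item The {\em mark} says whether the letter is the first of its paragraph, the last, or neither (unmarked).
\item The {\em data} are a uniformly random word of length $K$ over $q$ symbols, repeated periodically. For $K=0$ they are one fixed symbol.
\item The {\em label} is described after the definition of blocks.
\end{itemize}
Paragraphs of level 0 are called {\em plain} and the others {\em spacers}. A block $B_0$ of level 0 is a plain paragraph. A block of level $k\ge1$ is
\begin{equation}\label{block}
B_k=B\;\Pi_1\;B'\;\Pi_2\;B\;\Pi_3\;B'\cdots\Pi_{m_k-1}\;B' .
\end{equation}
Here $B,B'$ are two independent blocks of level $k-1$, each copied verbatim. These $m_k$ copies are the {\em children} of $B_k$. The $\Pi_j$ are spacers of level $k$ with independently drawn lengths, periods and data. Plain paragraphs and spacers thus alternate.

In a plain paragraph every label is the single symbol $K$. The labels of a spacer use five further symbols: two digits, a comma and two brackets. They spell consecutive bracketed {\em records} of a fixed length $r_k\lesssim\log\ell_{k-1}$, the last of which may be cut off. A record of $\Pi_j$ lists in binary
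\begin{itemize}
\item its own position in $\Pi_j$, and the length and period of $\Pi_j$;
\item the lengths of the two adjacent plain paragraphs and of the two adjacent children;
\item the shift from child $j+1$ back to its copy $j-1$, and from child $j$ forward to its copy $j+2$ (zero if that copy does not exist).
\end{itemize}
We have $t_k\ge2r_k$, and any $2r_k$ consecutive letters of a spacer contain a complete record. The alphabet has $\lambda=3q(m_0+6)$ letters, so $\log\lambda\lesssim\log T$.

Let $p_N(v)$ be the expected number of occurrences of a word $v$ in $B_N$, divided by the expected length of $B_N$. By (\ref{block}),
\[
|p_N(v)-p_{N-1}(v)|\lesssim(t_N+|v|)/\ell_{N-1},
\]
which is summable. The limits are consistent under extension of $v$ to either side, and they define our source. Probabilities of events which refer to the hierarchy are understood as upper limits of the same expected frequencies.

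Blocks of level $k$ have lengths in $[\ell_k,2\ell_k)$ and density in $[1/(4\ell_k),1/\ell_k]$. Paragraphs of level $k$ have density at most $1/\ell_{k-1}$. The fraction $f_k$ of sites which they occupy does not depend on the periods, and
\[
f_0=1-O(T^{-\eta})\ge1/2,\qquad f_k\asymp\ell_{k-1}^{-\eta}\quad(k\ge1).
\]
At level $k$ we now put $P(K=j)=w_j/f_k$ for $m_{k-1}<j\le m_k$ and give the remaining probability to $K=0$. For $k=0$ this is allowed by the choice of $q$. For $k\ge1$ it is allowed when $T$ is large, since $\sum_{j>m_{k-1}}w_j\lesssim m_{k-1}^{-\varepsilon}\le\ell_{k-1}^{-2\eta}$. The fraction of sites with period $n$ is then exactly $w_n$.

Each $p_N(v)$ is a polynomial in finitely many weights, and the convergence is uniform. Hence the gains $g_n(w)$ of the source are continuous on $\mathcal W$ in the product topology.

\step{Mixing}
In this step $T$ and $w$ are fixed, and constants may depend on them and on the local functions $u,v$. Let $\av{v_0}=0$. Let $Z_k$ be the sum of $v$ over all positions inside $B_k$, divided by $m_1\cdots m_k\asymp\ell_k$. Then $\av{Z_k}\to0$, and
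\[
Z_k=\tfrac12(Z_{k-1}+Z'_{k-1})+o(1),
\]
with $Z'_{k-1}$ an independent copy and a uniform error term. The standard deviations obey $\sigma_k\le\sigma_{k-1}/\sqrt2+o(1)$, so $\av{|Z_k|}\to0$. A long window consists of complete blocks of level $k$, at most two incomplete ones, and spacers of higher level. Therefore
\begin{equation}\label{erg}
\limsup_{s\to\infty}\Big\langle\Big|\frac1s\sum_{j=0}^{s-1}v_j\Big|\Big\rangle\lesssim\av{|Z_k|}+\frac1{\ell_k}+\sum_{i>k}f_i .
\end{equation}
As $k$ is arbitrary, the left side is zero.

Next put $\Gamma(l)=\av{u_0v_l}$ and let $k(l)$ be the least $k$ with $2\ell_k>l$. Sort the products $u_xv_{x+l}$ by the smallest block containing both supports. Its level is some $i\ge k(l)$. Either a support meets a spacer of level $i$, which has frequency $\lesssim f_i$, or the supports lie in different children.

For the second kind, fix $x$ in child $j$. Condition on the children and on all spacer lengths in (\ref{block}) except the length $R$ of $\Pi_j$. The contribution of $x$ is then a bounded function of $l-R$. Since $R$ is uniform on $t_i$ consecutive values, its mean changes by $O(1/t_i)$ when $l$ becomes $l+1$. Summing over $x$ and $i$,
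\[
|\Gamma(l+1)-\Gamma(l)|\lesssim\sum_{i\ge k(l)}(f_i+1/t_i)\longrightarrow0 .
\]
For fixed $s$ it follows that $\Gamma(l)=\av{u_0\,s^{-1}\sum_{j=0}^{s-1}v_{l+j}}+o(1)$. Together with (\ref{erg}) this gives $\Gamma(l)\to0$. The source is mixing.

\step{Prediction by copying}
Fix $n$ and write $W=X_1\dots X_{n-1}$. We say that $W$ {\em determines} $X_n$ if all occurrences of this word in all blocks are followed by the same letter, and similarly for $X_0$. From now on $k\ge0$ is the least index with $n<10\ell_k$.

Call a paragraph {\em covered} if it lies in a block of level $i<k$ which is not among the first two or the last two children of its parent. Otherwise call it {\em exposed}. This distinction involves no randomness. We claim:
\begin{equation}\label{copy}
\text{if site $n$ lies in a covered paragraph, then $W$ determines $X_n$.}
\end{equation}
Indeed, the spacer preceding that block starts less than $4\ell_i$ sites before $n$, and the backward shift $\Delta$ is less than $8\ell_i<n$. So $W$ contains $X_{n-\Delta}$ and a record which states that $X_n=X_{n-\Delta}$. The same holds for site 0, with the forward shift.

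For $k\ge1$ the fraction of sites in exposed paragraphs is $\lesssim1/m_k+\sum_{i\ge k}f_i$, which tends to zero as $n\to\infty$. Thus $H(X_n\mid W)\to0$, and the entropy rate vanishes for every $w$.

\step{The gains}
We claim that, uniformly on $\mathcal W$,
\begin{equation}\label{main}
|g_n(w)-w_n\log q|\lesssim T^{-\eta/4}\,n^{-2+\varepsilon/2}\qquad(n\ge2).
\end{equation}
Write $g_n(w)=\sum_WP(W)I(W)$, where $I(W)$ is the mutual information of $X_0$ and $X_n$ given the word $W$. If $W$ has no mark, the sites $0,\dots,n$ lie in one paragraph. The data at $0$ and $n$ are then fixed by $W$ if $K<n$, equal and uniform if $K=n$, and independent if $K>n$. We distinguish four classes of words.

(a) {\em $W$ is plain and has no mark.} The labels show $K$. The marks at $0$ and $n$ are independent of $K$ and of the data. Hence $I(W)$ is ${\bf 1}_{K=n}\log q$ plus the mutual information of the two marks. By Lemma~\ref{ends} with $d,\kappa\le1/T$, the marks contribute $\lesssim T^{-2}\log T$ in total. The class is empty unless $n<2T$, so this is within the bound (\ref{main}).

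(b) {\em $W$ lies in a spacer, has no mark and contains a complete record.} The record fixes $K$ and the labels and marks at both ends. So $I(W)={\bf 1}_{K=n}\log q$.

(c) {\em $W$ lies in a spacer, has no mark and contains no complete record.} The level $i$ satisfies $n-1<2r_i$, so $\ell_{i-1}\ge\max(T,e^{cn})$ for a constant $c>0$. Summing $f_i$ over these levels shows that the class has probability $\lesssim T^{-\eta/2}e^{-c\eta n/2}$. Since $I(W)\le\log\lambda$, its contribution is within the bound.

The terms ${\bf 1}_{K=n}\log q$ in (a) and (b) add up to $w_n\log q$, except for two losses. One is bounded by the probability of (c). The other occurs when site 1 lies in a paragraph of period $n$ and $W$ has a mark. This affects at most $n$ sites of each such paragraph. Its level $i$ has $n\le m_i\lesssim\ell_{i-1}^{\delta}$, so the loss is $\lesssim n/\ell_{i-1}\lesssim T^{-1/2}n^{-2}$.

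(d) {\em $W$ has a mark.} Put $M=\max(n,T)$ and $D=M^{5\delta}$. If $n\le10D$, then $M=T$ and the class has probability $\lesssim n/T\lesssim T^{-1/2}n^{-2}$, which suffices. Assume from now on that $n>10D$.

Suppose that, on seeing a word of class (d), we choose one of the two ends and guess its letter. Let $P_e$ be the probability that $W$ is in this class and the guess is wrong. Since $I(W)$ is at most the entropy of either end, the inequalities of Fano and Jensen give
\begin{equation}\label{fano}
\sum_{W\in({\rm d})}P(W)I(W)\le P_e+P_e\log(\lambda/P_e).
\end{equation}

Call $W$ {\em right--open} if its last mark is the first letter of a plain paragraph and stands at a site $\le D$. Define {\em left--open} by reflection. Our rule is as follows. If $W$ determines an end, we choose that end. Otherwise, if $W$ is open on one side, we guess the unmarked periodic continuation on that side. In the remaining case we guess arbitrarily.

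Call a paragraph of level $i$ {\em large} if $\ell_{i-1}>M^4$. The probability that $[0,n]$ contains a mark of a large paragraph is $\lesssim M^{-3}$, and we exclude this event. For all other paragraphs, the period and twice the record length are at most $D$. We show that an error now implies the event
\[
\mathcal E:\quad\text{each of the sites $0,n$ is within $D$ of a mark of an exposed paragraph.}
\]

In case of an error neither end is determined, so by (\ref{copy}) both lie in exposed paragraphs. If $W$ is right--open, it contains a full period of the paragraph of site $n$. The guess fails only if $n$ is the last site of that paragraph, whose first site is within $D$ of $0$. So $\mathcal E$ holds. The left--open case is the same.

Let $W$ be open on neither side, and suppose that $n$ is more than $D$ away from both ends of its paragraph $\Pi$. As $W$ has a mark, $\Pi$ starts inside $W$. It is therefore not large, and $W$ contains a full period of it. If $\Pi$ is a spacer, $W$ also contains one of its records. If $\Pi$ is plain, it starts after site $D$, so $W$ contains a record of the preceding spacer. Either record gives the length of $\Pi$ and so determines $X_n$, a contradiction. The same argument applies to site 0, and $\mathcal E$ follows.

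It remains to estimate $P(\mathcal E)$. On $\mathcal E$ there are two boundaries of exposed paragraphs whose distance is within $2D+2$ of $n$, and hence lies in $[n/2,2n]$. Each such pair accounts for $O(D)$ positions of the window. We count the pairs in $B_N$.

A block of level $k$ contains $e_k$ exposed paragraphs, where $e_0=1$ and $e_i=4e_{i-1}+m_i-1$. By induction $e_k\le2m_k\lesssim M^{\delta}$. There are at most $\ell_N/\ell_k$ such blocks and fewer spacers between them, and $\ell_k\ge M/10$. So there are $\lesssim M^{\delta-1}\ell_N$ choices for the left boundary. Since $2n<20\ell_k$, the right boundary lies a bounded number of blocks further on, which leaves $\lesssim M^{\delta}$ choices.

If $k\ge1$, the distance is at least $5\ell_{k-1}$ and exceeds the length of any block of level $k-1$. A complete spacer of level $\ge k$ must then lie between the two boundaries. Its length is uniform on at least $t_k\gtrsim M^{1-2\delta}$ values. If $k=0$, then $M<10T$ and any paragraph between the boundaries has this property.

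The distance is a combination of independent lengths with fixed nonnegative integer coefficients, and the length just found has a positive coefficient. Conditioning on the other lengths shows that the distance takes any given value with probability $\lesssim M^{2\delta-1}$. There are $O(D)$ admissible values. Altogether
\[
P(\mathcal E)\lesssim D\cdot M^{\delta-1}\cdot M^{\delta}\cdot D\,M^{2\delta-1}=M^{-2+14\delta}.
\]
By (\ref{fano}), class (d) contributes $\lesssim M^{-2+14\delta}\log M\lesssim T^{-\delta/2}n^{-2+\varepsilon/2}$. This proves (\ref{main}).

Finally let $n=1$. With probability $1-O(T^{-\eta})$ the sites $0,1$ are unmarked sites of one plain paragraph. Given this, their mutual information is $H(K)+(w_1/f_0)\log q$, where $K$ is the period at level 0. The conditioning changes the law by $O(T^{-\eta})$ in total variation, and hence the entropies by $O(T^{-\eta}\log T)$. Combining this with (\ref{q}), and (\ref{main}) with (\ref{cond}), we can fix $T$ so that
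\begin{equation}\label{box}
|g_n(w)-w_n\log q|\le g_n\qquad\text{for all }n\ge1,\ w\in\mathcal W .
\end{equation}

\step{The fixed point}
The map
\[
\Psi(w)_n=w_n+\frac{g_n-g_n(w)}{\log q}
\]
is continuous, and by (\ref{box}) it sends $\mathcal W$ into itself. The box is a compact convex subset of the locally convex space $\mathbb R^{\mathbb N}$. By the Schauder--Tychonoff theorem $\Psi$ has a fixed point. The corresponding source is mixing and has rate zero and gains $g_n$. By (\ref{curve}) it has the prescribed entropies, and Theorem~\ref{zero} is proved. \hfill$\Box$

\medskip
The fixed point is needed only for exactness. With the explicit weights $w_n=g_n/\log q$, Eqs.~(\ref{curve}) and (\ref{main}) give the prescribed curve up to $O(n^{\varepsilon/2})$. The recursion (\ref{block}) is then an explicit mixing source on a finite alphabet with $h=0$ and $H_n\sim c_1n^\beta$, which is the combination of properties sought in~\cite{multi}.

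Some restriction is unavoidable at $h=0$. A source with bounded $H_n$ has an atomic law carried by periodic sequences, and it is mixing only if it is constant.

\section{Correlations, Spectra and Diffusion at a Fixed Entropy Curve}

We use the walk of Peng et al.~\cite{peng} in the letter--wise representation of Voss~\cite{voss}, as was done in~\cite{enp}. For a letter $a$ of positive probability, let $C(a,l)$ be the covariance of the indicators of $X_0=a$ and $X_l=a$. Its Fourier transform is the power spectrum. The number of letters $a$ in a window of length $l$ has variance
\begin{equation}\label{msd}
F^2(a,l)=\sum_{|j|<l}(l-|j|)\,C(a,j),
\end{equation}
and $F(a,l)\asymp l^{\alpha}$ defines the diffusion exponent.

For the sources of Theorem~\ref{pos} the correlations decay exponentially. The spectra are bounded and $F^2=O(l)$. Conditioning on all tracks but the last, independent one gives a lower bound of the same order. Every curve with $h>0$ is thus compatible with $\alpha=1/2$ for all letters. The next result shows that slow decay can be imposed without altering any $H_n$.

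\begin{theorem}\label{corr}
Let a curve satisfy $h>0$, $g_n>0$ for all $n$, and $n^2g_n/\log n\to\infty$. Let $\rho(l)=\int x^l\,d\mu(x)$ for a probability measure $\mu$ on $[0,1)$. Then there is a mixing source with exactly this entropy curve such that, for every letter $a$,
\begin{equation}\label{C}
C(a,l)=A_a\,\rho(l)+O(e^{-cl})
\end{equation}
with constants $A_a>0$ and $c>0$.
\end{theorem}

\step{Proof}
For $0<d\le1/6$ put $u_l=d+(1-d)\rho(l)$. These are the moments of $\mu'=d\,\delta_1+(1-d)\mu$. That they form a renewal sequence with a decreasing gap law goes back to Kaluza~\cite{kaluza}, and we include the short argument.

On $L^2(\mu')$ let $G$ be multiplication by $x$, and let $Q$ be the orthogonal projection on the complement of the constants. Put
\[
\gamma_j=\big(1,\,G(QG)^{j-1}1\big)=\big(G^{1/2}1,\,(G^{1/2}QG^{1/2})^{j-1}G^{1/2}1\big).
\]
The operator $G^{1/2}QG^{1/2}$ lies between zero and the identity, so $\gamma_1\ge\gamma_2\ge\dots\ge0$. Insert $Q+(1-Q)$ between the factors of $u_l=(1,G^l1)$ and sort the terms by the first factor $1-Q$. This gives the renewal equation $u_l=\sum_{j=1}^l\gamma_ju_{l-j}$. The $u_l$ are bounded and tend to $d>0$, so $\sum\gamma_j=1$. As $\gamma_1>0$, the renewal theorem gives $\sum j\gamma_j=1/d$.

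Let $Y$ be the stationary binary sequence whose ones are separated by independent gaps of law $\gamma$. It is mixing, being a function of an aperiodic positive recurrent Markov chain. Its covariance is $d(u_l-d)=d(1-d)\rho(l)$, and its entropy rate is at most $b(d)$.

If $Y_1\dots Y_{n-1}$ contains a one, then $Y_0$ and $Y_n$ are conditionally independent. Otherwise Lemma~\ref{ends} applies to the intervals between successive ones, with $\kappa=\gamma_n$. Monotonicity gives $\gamma_nn^2/2\le\sum j\gamma_j=1/d$. The gain of $Y$ at lag $n$ is therefore at most
\[
4\,\omega\big(\min(2d,\,4/n^2)\big).
\]
By hypothesis this is at most $g_n$ for all $n\ge n_0$, where $n_0$ does not depend on $d$. Choose $d$ so small that the same holds for $n<n_0$ and that $b(d)<h$.

The prescribed curve minus the curve of $Y$ is now a curve with positive rate. Realise it on an independent track by Theorem~\ref{pos}. Consider a letter $a=(y,z)$ of the joint source, where $z$ has probability $\pi_z$. Independence of the tracks gives (\ref{C}) with $A_a=d(1-d)\pi_z^2$. \hfill$\Box$

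\medskip
The theorem applies to (\ref{root}) for all $c_2>0$ and $0<\beta<1$. It allows $\rho(l)=(1+l/\tau)^{-\nu}$ for all $\tau,\nu>0$, since this is the Laplace transform of a gamma distribution. Every pair of an entropy exponent $\beta$ and a correlation exponent $\nu$ therefore occurs.

For $\nu<1$, Eq.~(\ref{msd}) gives $\alpha=1-\nu/2$ for every letter. The spectrum behaves as $1/f^{1-\nu}$ at low frequency, by the classical asymptotics of $\sum l^{-\nu}\cos2\pi fl$~\cite{zygmund}. The fit $c_0=1.7$, $c_1=0.5$, $c_2=0.05$ of~\cite{enp} is thus compatible with the spectral exponent $0.8$ estimated there. It is equally compatible with every other exponent in $(0,1)$ and with a bounded spectrum.

The same freedom appears under shuffling. Model the shuffling of an infinite text at level $m$ by concatenating independent segments of length $m$. The entropy per letter, which is the limit of compression, becomes
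\[
H_m/m=c_2+c_1m^{\beta-1}+c_0/m ,
\]
whichever of our sources is used. The diffusion constant of the letter $a$ becomes $F^2(a,m)/m$. This stays bounded for the source of Theorem~\ref{pos} and grows like $m^{1-\nu}$ for that of Theorem~\ref{corr}. Two texts can therefore have identical compressibility at every shuffling level while the ratio of their diffusion constants is unbounded.

\section{Conclusions}

For sources of positive entropy rate, concavity is the only constraint on the block entropies, even if a finite alphabet and mixing are required. At rate zero the same holds throughout the class (\ref{cond}). Both root laws fitted in~\cite{enp} are therefore exact entropy curves of mixing sources. For positive rate, the separation of measures suggested by shuffling holds in a strong form: knowing that all $H_n$ follow a root law leaves the diffusion exponent free in $[1/2,1)$. A relation between these exponents in texts or DNA would have to come from additional structure.

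Our alphabets depend on the curve and may be very large, and the amplitudes $A_a$ may be small. We have not determined which curves are possible for a given alphabet, such as 4 or 32 letters. At rate zero, the curves outside (\ref{cond}) and the joint prescription of the correlations also remain open.

\end{document}
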